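\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\TS}{\mathcal{TS}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\HE}{\mathcal{H}_{\mathrm{Eve}}}
\newcommand{\HA}{\mathcal{H}_{\mathrm{Adam}}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\Leaves}{\mathsf{Leaves}}
\newcommand{\Safe}{\mathsf{Safe}}
\newcommand{\rw}{\mathsf{rw}}
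\newcommand{\sw}{\mathsf{sw}}
\newcommand{\ACDp}{\mathsf{ACD}_{\mathsf{parity}}}
\newcommand{\ACDr}{\mathsf{ACD}_{\mathsf{Rabin}}}
\newcommand{\ee}{\varepsilon}

\title{From Muller to Arbitrary Conditions:\\ Optimal Transformations Trading States for Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The alternating cycle decomposition turns a Muller transition system into a parity one and into a Rabin one. Casares, Colcombet, Fijalkow and Lehtinen proved that these are the smallest parity and Rabin systems with a history-deterministic mapping to the input. We remove the hypothesis on the target condition. Their parity transform is minimal amongst all transformations by duplication of states after which both players win positionally, and their Rabin transform amongst those after which Eve does. A competitor may use alternation, chance and any winning condition whatsoever. Thus mean-payoff, discounted and stochastic games do not save a single state.

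Both statements are cases of one exact formula. For all $m$ and $m'$, we determine how many copies of each vertex are needed if Eve is left with $m$ memory states and Adam with $m'$, and we construct a transformation that meets the bound. We also extend the optimality of the parity condition beyond Muller languages: for every $\omega$-regular language, no prefix-independent bipositional condition yields smaller alternating good-for-games automata.
\end{abstract}

\section{Introduction}

\subsection*{Context}

\subparagraph{Transformations of Muller conditions.}
A Muller game is usually simplified by replacing each vertex with several copies, over which a parity condition can be defined. Casares, Colcombet, Fijalkow and Lehtinen~\cite{CCFL} found the best way of doing so. Their alternating cycle decomposition (ACD), which extends the Zielonka tree~\cite{Zie}, attaches to each vertex $v$ of a transition system $\TS$ a tree $T_v$ with round and square nodes. It yields a parity system $\ACDp(\TS)$ with one copy of $v$ for each leaf of $T_v$. It also yields a Rabin system $\ACDr(\TS)$, in which the number of copies is the round-branching width of $T_v$. Their main theorems~\cite[Theorems~5.35 and~5.36]{CCFL} say that no parity (resp.\ Rabin) system with a history-deterministic mapping to $\TS$ is smaller. Later work has studied the cost of computing the ACD~\cite{CM} and algorithms that work directly on the Zielonka tree~\cite{HJP}.

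\subparagraph{Is parity the best target?}
One of the main reasons for moving to a parity game is that it is bipositional: both players can do without memory. Over infinite arenas, no other prefix-independent condition on finitely many colours has this property~\cite{CN}. Over finite arenas there are many other bipositional games, including mean-payoff games~\cite{EM}, discounted games~\cite{ZP}, and simple stochastic and stochastic parity games~\cite{Con,CJH}. Parity games reduce to all of these (see~\cite{Jur,ZP}), so one could hope to reach them with fewer copies. One could also let both players resolve the choices of the transformation. For general $\omega$-regular languages, such alternating good-for-games automata~\cite{BL} can be exponentially smaller than non-deterministic ones~\cite{BKLS}. The theorems of~\cite{CCFL} exclude none of these possibilities. Casares, L\"oding and Walukiewicz~\cite{CLW} recently introduced a canonical class of alternating parity automata, called layered automata, and conjectured a minimality property for them. There too the competitors are parity automata.

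\subparagraph{States and memory.}
If no transformation is applied, the whole cost is paid in the memory of strategies. Dziembowski, Jurdzi\'nski and Walukiewicz~\cite{DJW} computed this cost: Eve needs the round-branching width of the Zielonka tree, and Adam the dual width. The optimality of the Rabin transform rests on their theorem~\cite{CCL,CCFL}. However, an argument that treats one player at a time gives only the larger of the two widths, which can be the square root of the number of leaves (Example~\ref{ex:grid}). It is natural to ask what happens between the two extremes, when part of the cost is paid in states and part in memory.

\subsection*{Contributions}

We call \emph{reduction} a transformation by duplication of states in which the next copy is determined by a finite game between Eve, Adam and chance, and whose winning condition is arbitrary. It is an \emph{$(m,m')$-reduction} if it preserves the winner of finite games, and memory $m$ for Eve and $m'$ for Adam suffice in the resulting games.

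\begin{description}[style=unboxed]
\item[1. The exact trade-off.]
Let $\chi_{m,m'}(T)$ be the least number of classes in a partition of the leaves of $T$ such that each class spans a subtree of round-branching width at most $m$ and square-branching width at most $m'$. We prove that, for every Muller transition system and all $m,m'\in\{1,2,\dots,\infty\}$,
\begin{center}
\emph{the least number of copies of $v$ in an $(m,m')$-reduction is $\chi_{m,m'}(T_v)$.}
\end{center}
A single reduction attains this value at all vertices (Theorem~\ref{thm:main}). Up to a factor~$3$, the value has a closed form (Corollary~\ref{cor:closed}).

\item[2. The ACD-transforms are optimal against every target.]
The cases $(1,1)$ and $(1,\infty)$ give the two minimality theorems of~\cite{CCFL}, with ``parity'' weakened to ``both players win positionally'', ``Rabin'' weakened to ``Eve wins positionally'', and history-deterministic mappings replaced by arbitrary reductions (Corollary~\ref{cor:acd}). The proof never looks at the target condition. It uses two test games, one won by each player, and shows that if there are too few states then the two winning strategies can be led to produce the same output.

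\item[3. Beyond Muller conditions.]
For every transition system with a prefix-independent $\omega$-regular acceptance set, some smallest $(1,1)$-reduction uses a parity condition (Theorem~\ref{thm:regular}). The parity reduction in question is the layered automaton of~\cite{CLW}; our contribution is the lower bound. For prefix-independent targets without chance, this applies to every $\omega$-regular language, with no hypothesis of duplication of states (Corollary~\ref{cor:languages}).
\end{description}

\subparagraph{The model.}
As in~\cite{CCFL}, acceptance is defined over edges, games may have uncoloured edges, and the size of a construction is its number of states. Strategies are pure. We measure memory in the games that a reduction produces, and not in all games that use its target condition. This widens the scope of the lower bound, and it is the sense in which the upper bound holds.

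\section{Preliminaries}

\subsection{Transition systems and games}

\subparagraph{Transition systems.}
A \emph{transition system} $\TS$ consists of a finite directed multigraph $(V,E)$ without sinks, a non-empty set $I\subseteq V$ of initial vertices, and an acceptance set $\Acc\subseteq E^\omega$. An infinite path is \emph{accepting} if it belongs to $\Acc$, and \emph{rejecting} otherwise. A \emph{run} is a path starting in $I$. We always assume that the system to be transformed has an $\omega$-regular acceptance set and that all its vertices are accessible.

A \emph{cycle} is the set of edges of a non-empty closed path. We call $\TS$ a \emph{Muller} system if the acceptance of an infinite path depends only on the cycle of edges that it takes infinitely often. We then speak of accepting and rejecting cycles. A language over an alphabet $\Sigma$ is identified with the system that has one vertex and one loop for each letter. A \emph{parity} condition assigns priorities to edges and asks that the least priority seen infinitely often be even.

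\subparagraph{Games.}
A \emph{game over $\TS$} is a finite graph $\G$ without sinks, with an initial vertex, whose vertices are divided between Eve and Adam. Each vertex has a \emph{type} in $V$, and the type of the initial vertex is in $I$. An edge from type $v$ to type $v'$ is labelled either by an edge $v\to v'$ of $\TS$ or, if $v=v'$, by $\ee$. No cycle consists of $\ee$-edges only. Every infinite play thus spells an infinite run of $\TS$, and Eve wins the play if this run is accepting. For instance, a Muller game is a game over itself, and the product of an arena with a deterministic automaton is a game over that automaton. In each such game one of the players has a finite-memory winning strategy~\cite{BuLa}.

A strategy \emph{has memory $m$} if it is given by a set $M$ of size at most $m$, an initial element of $M$, a function that updates the element along each edge, and a function that selects a move from the current vertex and element. It is \emph{positional} if $m=1$. Every strategy has memory $\infty$.

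We use the following known result. Its hypothesis allows the winning condition of the player to be rewritten as a Rabin condition on the same graph~\cite[Proposition~6.9]{CCFL}, and Rabin conditions admit positional winning strategies~\cite{Kla,Zie}.

\begin{lemma}\label{lem:rabin}
Consider a finite Muller game in which, whenever two cycles lost by a given player have a vertex in common, their union is also lost by this player. If this player wins from the initial vertex, then this player has a positional winning strategy.
\end{lemma}

\subsection{Trees and their widths}

All trees below, except the gadgets of Section~\ref{sec:reductions}, are finite and rooted, each node is \emph{round} or \emph{square}, and a child has the shape opposite to that of its parent. A node counts as its own ancestor and descendant. The \emph{meet} of a set of nodes is their deepest common ancestor; for two nodes it is written $n\wedge n'$.

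A set of leaves is a \emph{round clique} if any two distinct members have a round meet. \emph{Square cliques} are defined dually. For a set $C$ of leaves, $\rw(C)$ and $\sw(C)$ are the largest sizes of a round and of a square clique contained in $C$. We write $\rw(T)$ for $\rw(\Leaves(T))$, and likewise for $\sw$. The number $\rw(T)$ is obtained by summing at round nodes and taking maxima at square nodes, so it is the round-branching width of~\cite{DJW,CCFL}.

\begin{definition}
For $m,m'\in\{1,2,\dots,\infty\}$, let $\chi_{m,m'}(T)$ be the least number of sets $C$ with $\rw(C)\le m$ and $\sw(C)\le m'$ that cover $\Leaves(T)$.
\end{definition}

The constraints pass to subsets, so an optimal cover can be taken to be a partition. The next lemma is a known property of cographs (see~\cite{EH}).

\begin{lemma}\label{lem:diagram}
Every non-empty set $C$ of leaves can be arranged in a Young diagram whose columns are round cliques and whose rows are square cliques. Such a diagram has $\rw(C)$ rows and $\sw(C)$ columns. In particular, $|C|\le\rw(C)\,\sw(C)$.
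\end{lemma}
\begin{proof}
We use induction on the height of the tree, the case of one node being trivial. If the root is square, take diagrams for the non-empty parts of $C$ below its children. Put all their columns side by side, aligned at the top and sorted by decreasing length. The $i$-th row of the result is the union of the $i$-th rows, which is a square clique. If the root is round, exchange rows and columns.

The first column is a round clique that meets every row, and no round clique meets a row twice. So there are $\rw(C)$ rows. The count of columns is dual.
\end{proof}

\subsection{The alternating cycle decomposition}

The ACD of a Muller system~\cite{CCFL} has one tree for each maximal cycle, whose root is labelled by that cycle. A node $n$ with label $\nu(n)$ is round if $\nu(n)$ is accepting, and square otherwise. It has one child for each maximal subcycle of $\nu(n)$ of the opposite acceptance. Hence:
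\begin{equation}\label{eq:acd}
\text{\parbox{0.82\textwidth}{if a cycle $X\subseteq\nu(n)$ is contained in the label of no child of $n$, then $X$ is accepting if and only if $n$ is round.}}
\end{equation}
The \emph{local subtree} $T_v$ consists of the nodes whose label passes through $v$; this set is closed under ancestors. If $v$ lies on no cycle, $T_v$ is a single node. For a system with one vertex, $T_v$ is the Zielonka tree. The two transforms of~\cite{CCFL} have sizes
\[
|\ACDp(\TS)|=\sum_{v\in V}|\Leaves(T_v)|,\qquad |\ACDr(\TS)|=\sum_{v\in V}\rw(T_v).
\]

\begin{example}\label{ex:grid}
Take the letters $(i,j)$ with $1\le i\le a$ and $1\le j\le b$, where $a,b\ge2$. Call a set of letters rejecting if it has at least two elements and they all have the same first coordinate. The Zielonka tree has a round root with $a$ children, each of which has $b$ leaves below it. Its widths are $\rw=a$ and $\sw=b$, whereas $\chi_{1,1}=ab$.
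\end{example}

\section{Reductions as a general form of transformation}\label{sec:reductions}

\subsection{Reductions and their composition with games}

A \emph{gadget} is a finite rooted tree in which each inner node belongs to Eve, to Adam or to chance. A chance node carries a probability distribution over its children. The leaves of a gadget are called \emph{exits}. A gadget may consist of a single exit.

\begin{definition}[Reduction]
A \emph{reduction} $\R$ of $\TS$ is given by:
\begin{itemize}
\item pairwise disjoint, finite, non-empty sets $Q_v$ of \emph{states}, for $v\in V$, with a distinguished initial state in $Q_v$ for each $v\in I$;
\item for each edge $e\colon v\to v'$ and each $q\in Q_v$, a gadget $\Gamma(q,e)$ whose exits are labelled by states in $Q_{v'}$;
\item an \emph{objective} $\W$, which is an arbitrary set of Borel probability measures on $\Delta^\omega$, where $\Delta$ is the disjoint union of the sets of exits of all the gadgets.
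\end{itemize}
Its size is $|\R|=\sum_v|Q_v|$.
\end{definition}

Let $\G$ be a game over $\TS$. The \emph{composition} $\G\ltimes\R$ has a position $(x,q)$ for each vertex $x$ of type $v$ and each $q\in Q_v$. It starts at the initial vertex, paired with the corresponding initial state. At $(x,q)$, the owner of $x$ chooses an edge $x\to x'$. If its label is $\ee$, the play moves to $(x',q)$. If its label is $e$, the play goes through a copy of $\Gamma(q,e)$ belonging to that edge. On leaving through an exit $\delta$ labelled $q'$, it \emph{outputs} $\delta$ and moves to $(x',q')$.

A pair of strategies determines the law of the output, which is a probability measure on $\Delta^\omega$. A strategy of Eve is winning if this law lies in $\W$ for every strategy of Adam. A strategy of Adam is winning if the law lies outside $\W$ for every strategy of Eve. When there are no chance nodes, we identify $\W$ with a subset of $\Delta^\omega$. We say that $\R$ \emph{preserves the winner} of $\G$ if the winner of $\G$ has a winning strategy in $\G\ltimes\R$, and that $\R$ is \emph{correct} if this holds for all games over $\TS$.

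\begin{definition}
We call $\R$ an \emph{$(m,m')$-reduction} if the following holds for every game $\G$ over $\TS$. If Eve wins $\G$, she has a winning strategy with memory $m$ in $\G\ltimes\R$. If Adam wins $\G$, he has a winning strategy with memory $m'$ in $\G\ltimes\R$.
\end{definition}

\begin{example}\label{ex:targets}
Give weights to the exits of a reduction without chance, and let $\W$ compare the mean payoff or the discounted sum with a threshold. Alternatively, allow chance, give priorities to the exits, and let $\W$ ask that the parity condition hold with probability at least $\theta$. One may also mark some exits as won or lost and count only the first marked exit, which gives simple stochastic games. In all these cases both players have optimal positional strategies~\cite{EM,ZP,CJH,Con}, so every correct reduction is a $(1,1)$-reduction.
\end{example}

\subsection{Relation with history-deterministic mappings}

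A \emph{history-deterministic (HD) mapping} $\varphi\colon\widetilde{\TS}\to\TS$ is a morphism of graphs that sends initial vertices to initial vertices and accepting runs to accepting runs, and that has a sound resolver~\cite[Section~3.3]{CCFL}. The resolver chooses an initial preimage of each initial vertex. Given a finite run from such a preimage and an edge that extends its image, it chooses a preimage of this edge that extends the run. Soundness means that accepting runs are lifted in this way to accepting runs.

\begin{proposition}\label{prop:hd}
An HD mapping $\varphi\colon\widetilde{\TS}\to\TS$ yields a correct reduction with $Q_v\subseteq\varphi^{-1}(v)$ whose objective is the acceptance set of $\widetilde{\TS}$.
\end{proposition}
\begin{proof}
The states are the vertices of $\widetilde{\TS}$ that are accessible from the initial vertices chosen by the resolver. In $\Gamma(q,e)$, Eve chooses a preimage of $e$ leaving $q$. If she wins $\G$, she wins the composition by following the resolver in the gadgets. If Adam wins $\G$, his strategy also wins the composition, since every preimage of a rejecting run is rejecting.
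\end{proof}

This is a $(1,1)$-reduction if $\widetilde{\TS}$ is a parity system, and a $(1,\infty)$-reduction if it is a Rabin system. The next lemma shows that our notion of correctness is a mild one. In particular, the presence of $\ee$-edges does not make it more demanding.

\begin{lemma}
A reduction is correct as soon as it preserves the winner of every game without $\ee$-edges in which the loser owns all the vertices.
\end{lemma}
\begin{proof}
By symmetry, suppose that Eve wins $\G$, with a finite-memory strategy $\alpha$. The finite runs spelt by plays consistent with $\alpha$ form a prefix-closed regular language in which every word has a proper extension. Let $\G^\circ$ be its minimal partial deterministic automaton, seen as a game over $\TS$ in which Adam owns all the vertices. By K\"onig's lemma, every infinite run spelt in $\G^\circ$ is spelt by a play consistent with $\alpha$. So Eve wins $\G^\circ$, and she has a winning strategy $\beta$ in $\G^\circ\ltimes\R$.

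In $\G\ltimes\R$, let her follow $\alpha$ at the vertices of $\G$ and $\beta$ in the gadgets. This is well defined because $\G^\circ$ is deterministic. Any strategy of Adam against this combination can be reproduced against $\beta$ in $\G^\circ\ltimes\R$, by simulating the play of $\G$ on the side. The law of the output is the same, so it belongs to $\W$.
\end{proof}

\section{Quotients of the ACD: An optimal reduction for every amount of memory}\label{sec:muller}

This section is devoted to our main result.

\begin{theorem}[Exact trade-off]\label{thm:main}
Let $\TS$ be a Muller transition system, and let $m,m'\in\{1,2,\dots,\infty\}$.
\begin{enumerate}
\item There is an $(m,m')$-reduction of $\TS$, without chance and with a Muller objective, such that $|Q_v|=\chi_{m,m'}(T_v)$ for all $v$.
\item Every $(m,m')$-reduction of $\TS$ satisfies $|Q_v|\ge\chi_{m,m'}(T_v)$ for all $v$.
\end{enumerate}
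\end{theorem}

\subsection{The ACD-quotient}

Fix a cyclic order on the children of each node of the ACD. For an edge $e\colon v\to v'$ and a leaf $\ell$ of $T_v$, we define a \emph{next leaf} $\ell'$ of $T_{v'}$ as in the parity transform of~\cite{CCFL}. If $e$ lies on no cycle, $\ell'$ is arbitrary. Otherwise, the \emph{support} of $(\ell,e)$ is the deepest ancestor $n$ of $\ell$ with $e\in\nu(n)$. It belongs to $T_{v'}$, and we let $\ell'$ be a leaf of $T_{v'}$ below $n$, subject to one constraint. If $n\ne\ell$ and $n$ has children in $T_{v'}$, then $\ell'$ lies below the first of these children that comes, in the cyclic order, after the child of $n$ above $\ell$. All these choices are fixed once and for all.

Our construction remembers only a class of leaves, and lets the players recover the leaf.

\begin{definition}[ACD-quotient]
Let $P_v$ be a partition of $\Leaves(T_v)$, for each $v$. The reduction $\R_P$ is defined as follows.
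\begin{description}
\item[States.] $Q_v$ is a copy of $P_v$. The initial states are arbitrary.
\item[Gadgets.] In $\Gamma(C,e)$, where $e\colon v\to v'$, the players descend from the root of $T_v$ to a leaf $\ell\in C$, through nodes that have a descendant in $C$. Eve chooses at square nodes and Adam at round nodes. The exit is denoted $(\ell,e)$, and it is labelled by the class of its next leaf.
\item[Objective.] Eve wins if the meet of the supports of the exits seen infinitely often is round.
\end{description}
\end{definition}

In the output of a play, these supports are defined and lie in one tree of the ACD. Other sequences of exits are irrelevant.

\paragraph{Correctness of the ACD-quotient.}
We say that a player is \emph{faithful} if, whenever this player chooses at an ancestor of the next leaf of the previous exit, the choice is the child leading to that leaf. This is a legal move, since that leaf belongs to the current class.

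\begin{lemma}\label{lem:faithful}
If Eve is faithful and the run spelt by a play is accepting, then she wins the play. The same holds for Adam and rejecting runs. Hence $\R_P$ is correct.
\end{lemma}
\begin{proof}
The two statements are symmetric, and we prove the first. Let $(\ell_t,e_t)_{t\ge0}$ be a suffix of the output in which every exit occurs infinitely often. Let $n_t$ be the supports and $\ell'_t$ the next leaves. Let $X=\{e_t\mid t\ge0\}$, which is an accepting cycle, and suppose that the meet $n$ of the nodes $n_t$ is square.

We have $X\subseteq\nu(n)$, so by~\eqref{eq:acd} there is a child $c$ of $n$ with $X\subseteq\nu(c)$. The node $c$ belongs to $T_v$ for every vertex $v$ on $X$. Thus $n$ is not a leaf of these trees, and all $\ell_t$ and $\ell'_t$ are strictly below $n$. Let $c_t$ be the child of $n$ above $\ell_t$. As Eve chooses at $n$ and is faithful, $c_{t+1}$ is the child of $n$ above $\ell'_t$.

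If $n_t\ne n$, then $n_t$ is a descendant of $c_t$, and $c_{t+1}=c_t$. If $n_t=n$, then $c_t\ne c$ because $e_t\in\nu(c)$, and $c_{t+1}$ is obtained by advancing in the cyclic order without going past $c$. The second case can therefore occur only finitely often. By the choice of the suffix, it never occurs. So $c_t$ is constant and all the $n_t$ are its descendants, which contradicts the definition of $n$.
\end{proof}

\paragraph{Memory in the ACD-quotient.}

\begin{proposition}\label{prop:memory}
If every class $C$ satisfies $\rw(C)\le m$ and $\sw(C)\le m'$, then $\R_P$ is an $(m,m')$-reduction.
\end{proposition}
\begin{proof}
Arrange each class in a diagram as in Lemma~\ref{lem:diagram}. Suppose that Eve wins $\G$. Her memory stores a row number, initially $1$. Whenever an exit is output, the memory is set to the row of its next leaf in the diagram of the new class. At most $m$ values are used. Let $\G'$ be the accessible part of the product of $\G\ltimes\R_P$ with this memory. It is a finite Muller game, which Eve wins by Lemma~\ref{lem:faithful}. It suffices to show that she wins it positionally, and we check the hypothesis of Lemma~\ref{lem:rabin}.

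Let $Z_1$ and $Z_2$ be cycles of $\G'$ that Eve loses and that pass through a common position. Let $\mu$ be the memory value at this position and $C$ its state (inside a gadget, the state from which the gadget was entered). Every cycle outputs some exit. Going backwards along $Z_i$ from the common position, the first output that we meet has a next leaf $k_i\in C$ in row $\mu$. The meet $n_i$ of the supports in $Z_i$ is a square ancestor of $k_i$.

The meet of the supports in $Z_1\cup Z_2$ is $n_1\wedge n_2$. If $n_1$ and $n_2$ are comparable, it is one of them. Otherwise $k_1\ne k_2$ and $n_1\wedge n_2=k_1\wedge k_2$, which is square because rows are square cliques. In both cases Eve loses $Z_1\cup Z_2$.

The argument for Adam is dual, with columns in place of rows.
\end{proof}

Taking optimal partitions proves the first item of Theorem~\ref{thm:main}.

\subsection{Optimality of the ACD-quotient}

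We first isolate the property of $T_v$ on which the lower bound depends, since it will be used again in Section~\ref{sec:regular}.

\paragraph{Test families.}
Let $T$ be a tree and $v$ a vertex of a transition system. Suppose that we are given a finite non-empty set $U_n$ of non-empty closed paths at $v$ for each node $n$, and an element $u_{b,c}\in U_c$ for each ordered pair $(b,c)$ of distinct siblings. A \emph{step} goes from a leaf to a leaf, and has a \emph{word} and a \emph{pivot}. There are two kinds of steps.
\begin{itemize}
\item A \emph{loop} goes from $\ell$ to $\ell$. Its pivot is any ancestor $n$ of $\ell$, and its word is any element of $U_n$.
\item The \emph{jump} from $k$ to $\ell\ne k$ has pivot $k\wedge\ell$ and word $u_{b,c}$, where $b$ and $c$ are the children of the pivot above $k$ and $\ell$ respectively.
\end{itemize}
A \emph{walk} is an infinite sequence of steps, each starting where the previous one ends. It spells the concatenation of their words.

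\begin{definition}
These data form a \emph{test family} for $T$ at $v$ if every walk whose pivots are all round spells an accepting path, and every walk whose pivots are all square spells a rejecting path.
\end{definition}

\begin{remark}\label{rem:top}
Every walk has a \emph{top pivot}: a node $n$ that is a pivot infinitely often, and such that eventually all pivots are descendants of $n$. Indeed, take $n$ of least depth amongst the pivots that occur infinitely often. Two consecutive pivots are ancestors of a common leaf. So once no pivot of smaller depth occurs any more, a descendant of $n$ is always followed by a descendant of $n$.
\end{remark}

\begin{lemma}\label{lem:mullertest}
If $v$ lies on a cycle of a Muller system, then $T_v$ has a test family at $v$.
\end{lemma}
\begin{proof}
Let $u_n$ be a closed path at $v$ whose set of edges is $\nu(n)$. Put $U_n=\{u_n\}$ and $u_{b,c}=u_c$. Consider a walk with top pivot $n$, and let $X\subseteq\nu(n)$ be the cycle of edges that it spells infinitely often. If it has infinitely many loops with pivot $n$, then $X=\nu(n)$. Otherwise it has infinitely many jumps with pivot $n$. A step whose pivot is strictly below $n$ stays below one child of $n$. So eventually any two successive jumps with pivot $n$ end below different children, and $X$ contains the labels of two distinct children. The labels of siblings are incomparable. In both cases, therefore, $X$ is contained in the label of no child of $n$, and~\eqref{eq:acd} applies.
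\end{proof}

\paragraph{The two test games.}
Fix a test family for a tree $T$ with at least two nodes, and assume that the acceptance of infinite paths is prefix-independent, as it is in a Muller system. Fix also a finite run of $\TS$ ending in $v$.

The game $\HE$ starts with a path that spells this run, at the end of which Adam has an $\ee$-edge to each leaf of $T$. Apart from the inner vertices of paths, its remaining vertices have type $v$ and are as follows.
\begin{itemize}
\item Each leaf $\ell$ is a vertex of Adam. For every loop at $\ell$ with a round pivot, there is a path from $\ell$ to $\ell$ that spells its word.
\item Each round clique $K$ of size $m+1$ is a vertex of Eve. There are $\ee$-edges $\ell\to K$ for all $\ell\in K$, and $\ee$-edges $K\to(K,k)$ for all $k\in K$.
\item Each pair $(K,k)$ is a vertex of Adam. For every $\ell\in K\setminus\{k\}$, there is a path from $(K,k)$ to $\ell$ that spells the word of the jump from $k$ to $\ell$.
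\end{itemize}
If $m=\infty$, there are no vertices $K$. Every leaf has a round ancestor, namely itself or its parent, so there are no sinks.

Eve wins $\HE$. At $K$ she chooses for $k$ the leaf from which the play has just come, and the play then follows a walk with round pivots. This game is in the spirit of the lower bound for memory in~\cite{DJW}.

The game $\HA$ is defined dually, with the same initial run: exchange the players, exchange round and square, and replace $m$ by $m'$. Adam wins $\HA$. The two games are linked by the following observation, which holds because a child has the shape opposite to that of its parent:
\begin{equation}\label{eq:link}
\text{\parbox{0.82\textwidth}{the word of a jump to $\ell$ in either game is the word of a loop at $\ell$ in the other game.}}
\end{equation}

\begin{proposition}[Synchronisation]\label{prop:sync}
Let $\R$ be a reduction. Suppose that Eve has a winning strategy $\sigma$ with memory $m$ in $\HE\ltimes\R$, and that Adam has a winning strategy $\tau$ with memory $m'$ in $\HA\ltimes\R$. Then $|Q_v|\ge\chi_{m,m'}(T)$.
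\end{proposition}
\begin{proof}
For a state $q\in Q_v$ and a vertex $K$ of $\HE$, let $\sigma(K,q)\subseteq K$ be the set of leaves that $\sigma$ chooses at the position $(K,q)$, as its memory ranges over all values. It has at most $m$ elements. Define $\tau(K,q)$ in the same way for the vertices $K$ of $\HA$. Let $C_q$ be the set of leaves $\ell$ such that
\[
\ell\in\sigma(K,q)\text{ for all vertices $K\ni\ell$ of }\HE,\qquad
\ell\in\tau(K,q)\text{ for all vertices $K\ni\ell$ of }\HA .
\]
A round clique $K\subseteq C_q$ of size $m+1$ would satisfy $K\subseteq\sigma(K,q)$, which is impossible. So $\rw(C_q)\le m$, and dually $\sw(C_q)\le m'$. It remains to show that the sets $C_q$ cover the leaves.

Fix a leaf $\ell$. We build two plays at once: one in $\HE\ltimes\R$ consistent with $\sigma$, and one in $\HA\ltimes\R$ consistent with $\tau$. We control Adam in the first and Eve in the second. Whenever both plays are about to spell the same word from the same state, we \emph{synchronise} the gadgets. That is, the choices that $\sigma$ makes for Eve in the first play are copied to the second, the choices that $\tau$ makes for Adam in the second are copied to the first, and the outcomes of chance are shared. The two plays then produce the same output and end in the same state.

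We start by synchronising along the initial run, and we move to $\ell$ in both games. Suppose that both plays are at $(\ell,q)$ and that $\ell\notin C_q$. Take the first vertex $K$ that witnesses this, in some fixed order. Say that it belongs to $\HE$, the other case being symmetric. In the first play we move to $K$. Whatever its memory holds, $\sigma$ chooses a leaf $k\ne\ell$, and we take the jump from $k$ to $\ell$. By~\eqref{eq:link}, in the second play we can take a loop at $\ell$ with the same word. We synchronise along this word, and both plays arrive at a common position $(\ell,q')$.

We claim that, for some outcomes of chance, the plays reach a position $(\ell,q)$ with $\ell\in C_q$. Otherwise the procedure always continues forever. At any moment, both plays are determined by the outcomes of chance so far, and these outcomes are visible in each play. Our moves therefore define a strategy $\tau^*$ of Adam in $\HE\ltimes\R$ and a strategy $\sigma^*$ of Eve in $\HA\ltimes\R$. By construction, the output has the same law under $(\sigma,\tau^*)$ as under $(\sigma^*,\tau)$. This law is in $\W$ because $\sigma$ is winning, and outside $\W$ because $\tau$ is winning. This contradiction proves the claim, so $\ell$ belongs to some $C_q$.
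\end{proof}

\begin{proof}[Proof of the second item of Theorem~\ref{thm:main}]
If $T_v$ has one node, the bound is $1$ and holds trivially. Otherwise $v$ lies on a cycle, and we apply Lemma~\ref{lem:mullertest} and Proposition~\ref{prop:sync}.
\end{proof}

\begin{remark}[Weights that depend on the size of the game]
Reductions to mean-payoff or discounted games commonly choose their weights from a bound on the size of the input~\cite{Jur,ZP}. Our proof uses just two games for each vertex. For fixed $m$ and $m'$, their size is polynomial in the sizes of the graph of $\TS$ and of $T_v$. The lower bound therefore holds for reductions that are only required to work on games up to this size.
\end{remark}

\subsection{Discussion: The role of alternation}

If $m=1$, every class is a square clique, so Adam has no choice in the gadgets of $\R_P$. The exits are then the edges of a transition system, and Lemma~\ref{lem:faithful} says that its projection is an HD mapping to $\TS$. For larger $m$, HD mappings cannot always attain the optimum. The following example adapts a colouring argument of Casares~\cite{Cas}.

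\begin{proposition}
Consider the Muller language over $k\ge3$ letters that rejects a word if exactly two letters occur infinitely often. Let $\binom k2\le m<\infty$. This language has an $(m,1)$-reduction with two states, but an $(m,1)$-reduction in which Eve owns all the inner nodes of the gadgets needs at least $k$ states.
\end{proposition}
\begin{proof}
The Zielonka tree has a round root, one child for each pair of letters, and two leaves below each child. So $\chi_{m,1}=2$, and Theorem~\ref{thm:main} gives the first statement.

Suppose now that Eve makes all the choices in the gadgets. For each letter $a$, she wins the game that consists of one loop labelled $a$. Her finite-memory strategy in the composition produces an ultimately periodic output $\rho_a\in\W$. Choose $N\ge1$ such that, for each $a$, the state reached after $N,2N,3N,\dots$ exits of $\rho_a$ is one and the same state $q_a$.

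Assume that $q_a=q_b$ with $a\ne b$. Consider the game in which Eve first chooses between $a^N$ and $b^N$, and Adam then chooses between $a^N$ and $b^N$ forever, at a single vertex $x$. He wins this game. A positional strategy for him in the composition always makes the same choice at $(x,q_a)$, say $a^N$. Eve defeats it by starting with $a^N$ and following $\rho_a$. So the states $q_a$ are pairwise distinct.
\end{proof}

\section{Beyond Muller conditions: Optimality of parity for \texorpdfstring{$\omega$}{omega}-regular acceptance}\label{sec:regular}

In this section the acceptance set of $\TS$ is any prefix-independent $\omega$-regular language.

\begin{theorem}\label{thm:regular}
There are trees $(T_v)_{v\in V}$ with the following properties.
\begin{enumerate}
\item $\TS$ has a correct reduction without chance, with a parity objective, such that $|Q_v|=|\Leaves(T_v)|$ for all $v$.
\item Every $(m,m')$-reduction of $\TS$ satisfies $|Q_v|\ge\chi_{m,m'}(T_v)$ for all $v$.
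\end{enumerate}
In particular, the parity reduction of the first item is minimal amongst all $(1,1)$-reductions.
\end{theorem}

The trees and the parity reduction follow the construction of minimal layered automata~\cite{CLW}, which iterates the minimisation of Abu Radi and Kupferman~\cite{AK}. We give a self-contained version, and then show that these trees carry test families.

\subsection{The layered decomposition}

A \emph{machine} is a finite graph whose vertices have types in $V$ and whose edges have labels in $E$ compatible with the types, with at most one edge of each label leaving each vertex. A vertex $p$ \emph{reads} a finite or infinite word if this word labels a path from $p$. For a finite word $u$, the end of this path is written $p\cdot u$. We say that $u$ \emph{fixes} $p$ if $p\cdot u=p$. We write $\Safe(p)$ for the set of finite words that $p$ reads.

Take a complete deterministic parity automaton for $\Acc$ with all its states accessible. By prefix-independence, it recognises $\Acc$ from every state. Its product with the graph of $\TS$ is a machine $\D$ with priorities. An infinite path of $\D$ satisfies the parity condition if and only if its label is accepting. We regard each cycle of $\D$ as a machine in its own right.

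A \emph{block} is a strongly connected machine $J$, together with a cycle $B$ of $\D$ and a surjective, type-preserving map $g$ from the vertices of $B$ to those of $J$. We require that $s\cdot e$ be defined in $B$ exactly when $g(s)\cdot e$ is defined in $J$, and that then $g(s\cdot e)=g(s)\cdot e$. The vertices of $J$ are called \emph{nodes}. They are round if $B$ is accepting, and square otherwise. We define blocks recursively.

\begin{description}
\item[Blocks of depth $0$.] Each maximal cycle $J$ of $\TS$ is a block. For $B$ we take a final strongly connected component of the part of $\D$ with types and labels in $J$. The map $g$ gives the type.

\item[Children of a block $(J,B,g)$.] Let $B_1,\dots,B_h$ be the maximal subcycles of $B$ of the opposite acceptance. They have disjoint sets of vertices, since in a parity system the union of two intersecting cycles of the same acceptance has that acceptance too. For a vertex $s$ of $B_i$, we compute $\Safe(s)$ in $B_i$. Write $s\le s'$ if $g(s)=g(s')$ and $\Safe(s)\subseteq\Safe(s')$. This relation is preserved by reading a word of $\Safe(s)$. Hence, if one vertex of $B_i$ is below some vertex of $B_j$, then every vertex of $B_i$ is. This defines a preorder on the cycles $B_i$, and we keep one cycle from each of its maximal equivalence classes.

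Each cycle $B_i$ that is kept gives a child block: the quotient of $B_i$ by the equivalence ``$s\le s'$ and $s'\le s$'', together with $B_i$ and the quotient map. The \emph{parent} of the class of $s$ is the node $g(s)$.
\end{description}

The recursion ends because $B_i\subsetneq B$. The nodes form a forest whose roots are the vertices of $\TS$ that lie on a cycle. We let $T_v$ be the tree rooted at $v$, or a single node if $v$ lies on no cycle. A node always reads words in its own block. If $p$ has parent $r$ and reads $u$, then $r$ reads $u$, and $r\cdot u$ is the parent of $p\cdot u$. In particular, a word that fixes a node fixes all its ancestors, and it acts as a partial map on its children.

\begin{lemma}\label{lem:layers}
Let $r$ be a node.
\begin{enumerate}[label=(\alph*)]
\item If $p$ and $p'$ are children of $r$ and $\Safe(p)\subseteq\Safe(p')$, then they lie in the same block. If the two sets are equal, then $p=p'$.
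\item For each child $p$ of $r$, some word fixes $r$ and is not read by $p$.
\item Suppose that $r$ reads an infinite word $w$, and that there is no factorisation $w=uw'$ such that a child of $r\cdot u$ reads $w'$. Then $w$ is accepting if and only if $r$ is round.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(J,B,g)$ be the block of $r$. Item~(a) holds because distinct cycles that are kept are incomparable, and by the definition of the quotient.

For~(b), let $s\in B_i$ represent $p$. Take the label of a closed path of $B$ at $s$ that uses an edge outside $B_i$.

For~(c), lift the path labelled $w$ from $J$ to $B$. If the conclusion fails, the edges that the lift takes infinitely often form a cycle of acceptance opposite to that of $B$. So after some prefix $u$, the lift stays in some $B_i$, starting from a vertex $s$ with $g(s)=r\cdot u$. We have $s\le s'$ for a vertex $s'$ of a cycle that was kept. The class of $s'$ is a child of $r\cdot u$ that reads the rest of $w$, a contradiction.
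\end{proof}

\subsection{The parity reduction}

Let $Q_v=\Leaves(T_v)$, with arbitrary initial states. Consider $\ell\in Q_v$ and $e\colon v\to v'$. If $e$ lies on no cycle, $\Gamma(\ell,e)$ is a single exit, with priority $0$ and an arbitrary label. Otherwise, let the \emph{support} be the deepest ancestor $n$ of $\ell$ that reads $e$. The players descend from $n\cdot e$ to a leaf of $T_{v'}$, which is the new state. Eve chooses at square nodes and Adam at round nodes. The priority is the depth of $n$, plus $1$ if the root is square. It is even exactly when $n$ is round.

\begin{proof}[Proof of the first item of Theorem~\ref{thm:regular}]
By symmetry, it suffices to give a strategy for Eve in the gadgets that satisfies the parity condition whenever the run $e_0e_1\dots$ is accepting. We use the longest-suffix strategy of~\cite{KS,CLW}. After $e_0\dots e_t$, the \emph{age} of a node $p$ is the length of the longest suffix $u$ of this run such that $p=p_0\cdot u$ for some node $p_0$. Eve always chooses a child of greatest age.

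Let $\ell_t$ be the state before $e_t$, and let $n_t$ be the support. Let $d$ be the least depth of a support that occurs infinitely often, and suppose that the corresponding priority is odd. From some time $t_0$ on, all supports have depth at least $d$. For $t\ge t_0$, the ancestor $r_t$ of $\ell_t$ at depth $d$ is square, and $r_{t+1}=r_t\cdot e_t$. By Lemma~\ref{lem:layers}(c), for some $t_1\ge t_0$ a child of $r_{t_1}$ reads $w=e_{t_1}e_{t_1+1}\dots$

There are finitely many nodes. So we can choose $t\ge t_1$ with $n_t=r_t$, large enough that every node that reads $e_{t_1}\dots e_t$ reads all of $w$. In the gadget of $e_t$, Eve chooses a child $c$ of $r_{t+1}$. Some child has age at least $t+1-t_1$, so $c$ does too. Hence $c=p_0\cdot e_{t_1}\dots e_t$ for some node $p_0$, and $c$ reads the rest of the run. By induction, each later support $n_j$ is a descendant of $c\cdot e_{t+1}\dots e_{j-1}$, and so has depth greater than $d$. This contradicts the choice of $d$.
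\end{proof}

\subsection{Optimality of the parity reduction}

The words $z_c$ in the next proof play a role similar to that of the central sequences of~\cite{CLW}.

\begin{lemma}\label{lem:words}
For each node $n$ there is a non-empty word $x_n$ that fixes $n$ and is read by no child of $n$. For distinct children $b,c$ of a node $r$, there is a non-empty word $u_{b,c}$ such that:
\begin{enumerate}[label=(\roman*)]
\item it fixes $c$ and is read by no child of $c$;
\item every child $p$ of $r$ that reads it satisfies $p\cdot u_{b,c}=c$;
\item if $b$ reads it, then $\Safe(c)\subsetneq\Safe(b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Amongst the non-empty words that fix $n$, choose $x_n$ so that the image of the set of children of $n$ is as small as possible. This image is empty, since otherwise we could shrink it by appending a word from Lemma~\ref{lem:layers}(b).

Let $S$ be the set of children of $r$. Choose a word $z_c$ that fixes $c$ and minimises the size of $S'=S\cdot z_c$. We claim that $S'=\{c\}$. As blocks are strongly connected, every $y\in\Safe(c)$ extends to a word that fixes $c$. By minimality, $y$ is therefore defined and injective on $S'$. In particular, $\Safe(c)\subseteq\Safe(p)$ for all $p\in S'$.

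Choose $c^*\in S$ such that $\Safe(c^*)$ contains $\Safe(c)$ and is maximal for inclusion. By Lemma~\ref{lem:layers}(a), $c^*$ lies in the block of $c$, so $c\cdot y=c^*$ for some word $y$. This word fixes $r$. For $p\in S'$ we have $p\cdot y\in S$ and $\Safe(p\cdot y)\supseteq\Safe(c^*)$. So $p\cdot y=c^*$, by maximality and Lemma~\ref{lem:layers}(a). Since $y$ is injective on $S'$ and $c\in S'$, the claim follows.

If $\Safe(c)\not\subseteq\Safe(b)$, extend a word in the difference to a word $y_{b,c}$ that fixes $c$; it is not read by $b$. Otherwise let $y_{b,c}$ be empty; in this case the inclusion is strict by Lemma~\ref{lem:layers}(a). The word $u_{b,c}=y_{b,c}\,z_c\,x_c$ has the three properties.
\end{proof}

\begin{lemma}\label{lem:regtest}
If $v$ lies on a cycle, then $T_v$ has a test family at $v$.
\end{lemma}
\begin{proof}
Let $U_c$ consist of $x_c$ and of the words $u_{b,c}$, where $b$ ranges over the siblings of $c$. These words fix the root, so they are closed paths at $v$.

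Consider a walk with top pivot $n$. By prefix-independence, we may assume that all its pivots are descendants of $n$, so that all its words fix $n$. We show that the hypothesis of Lemma~\ref{lem:layers}(c) holds for $n$ and the word spelt by the walk, which gives the result.

If it fails, then from the start of some step onwards, the rest of the walk is read by a child of $n$. Follow the path of this child. Between steps, it is always at a child of $n$. No child of $n$ reads a word in $U_n$, so no further loop has pivot $n$, and infinitely many jumps do. After such a jump, with word $u_{b,c}$, the path is at $c$ by~(ii). Until the next jump with pivot $n$, all pivots are descendants of $c$, so all words fix $c$. That next jump has a word $u_{c,c'}$, which is thus read by $c$. By~(iii), $\Safe(c')\subsetneq\Safe(c)$. We obtain an infinite strictly decreasing chain amongst finitely many sets, which is absurd.
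\end{proof}

The second item of Theorem~\ref{thm:regular} is trivial if $T_v$ has one node. Otherwise it follows from Lemma~\ref{lem:regtest} and Proposition~\ref{prop:sync}.

\begin{remark}\label{rem:nottight}
Outside the Muller case, the bound need not be attained when $(m,m')\ne(1,1)$. For the language $\{a,b\}^*(ab)^\omega$, the tree has a square root and two leaves, so $\chi_{1,\infty}=1$. Eve wins the game in which she chooses $a$ or $b$ at a single vertex. After a reduction with one state, a positional strategy for her always chooses the same letter, say $a$. Synchronising it with a winning strategy of Adam over $a^\omega$ shows that it is not winning.
\end{remark}

\section{Corollaries}

\subsection{Optimality of the ACD-transforms against every target}

\begin{corollary}\label{cor:acd}
Let $\TS$ be a Muller transition system. Every $(1,1)$-reduction of $\TS$ has at least $|\ACDp(\TS)|$ states, and every $(1,\infty)$-reduction has at least $|\ACDr(\TS)|$ states.

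In particular, let $\widetilde{\TS}$ have an HD mapping to $\TS$. If its acceptance condition admits positional winning strategies for both players (resp.\ for Eve) in finite games, with uncoloured edges allowed, then $\widetilde{\TS}$ has at least as many vertices as $\ACDp(\TS)$ (resp.\ $\ACDr(\TS)$).
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:diagram}, $\chi_{1,1}(T)=|\Leaves(T)|$ and $\chi_{1,\infty}(T)=\rw(T)$. Apply Theorem~\ref{thm:main} and Proposition~\ref{prop:hd}.
\end{proof}

The first bound applies to every correct reduction to one of the targets in Example~\ref{ex:targets}.

\subsection{A closed form for the trade-off}

The value $\chi_{m,m'}(T)$ no longer depends on $m$ once $m\ge\rw(T)$, and dually for $m'$. It is thus enough to consider finite parameters.

\begin{corollary}\label{cor:closed}
Let $T$ have $\lambda$ leaves, let $r=\rw(T)$ and $s=\sw(T)$, and let $m,m'$ be finite. Put
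\[
\beta=\max\Big\{\Big\lceil\frac{\lambda}{mm'}\Big\rceil,\ \Big\lceil\frac rm\Big\rceil,\ \Big\lceil\frac s{m'}\Big\rceil\Big\}.
\]
Then $\beta\le\chi_{m,m'}(T)\le3\beta$. Moreover, $\chi_{m,m'}(T)=\lceil r/m\rceil$ if $m'\ge s$, and $\chi_{m,m'}(T)=\lceil s/m'\rceil$ if $m\ge r$.
\end{corollary}
\begin{proof}
A class contains at most $m$ members of a round clique, at most $m'$ members of a square clique, and at most $mm'$ leaves in all (Lemma~\ref{lem:diagram}). This gives the lower bound.

For the upper bound, cut a diagram of $\Leaves(T)$ into tiles of $m$ rows and $m'$ columns. Each non-empty tile is an admissible class. Exactly $\lceil r/m\rceil+\lceil s/m'\rceil-1$ of them meet the first row or the first column. Every other non-empty tile has a full tile as its upper-left diagonal neighbour, so there are at most $\lambda/(mm')$ others. If $m'\ge s$ or $m\ge r$, there are none.
\end{proof}

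\subsection{Good-for-games automata for arbitrary \texorpdfstring{$\omega$}{omega}-regular languages}

Let $L\subseteq\Sigma^\omega$ be $\omega$-regular, not necessarily prefix-independent. A reduction of $L$ without chance is an alternating automaton over $\Sigma$ with a transition-based acceptance condition. We call it \emph{good-for-games} for $L$ if it is correct. We call a condition \emph{bipositional} if the winner of every finite game using it, with uncoloured edges allowed, has a positional winning strategy.

\begin{corollary}\label{cor:languages}
Every $\omega$-regular language $L$ has an alternating good-for-games parity automaton that is minimal amongst all its alternating good-for-games automata with a prefix-independent bipositional acceptance condition.
\end{corollary}
\begin{proof}
Let $\TS$ have as vertices the residuals $u^{-1}L$, with initial vertex $L$ and an edge $v\to a^{-1}v$ for each letter $a$. Call an infinite path from $v$ accepting if its letters form a word of $v$. A path is accepting if and only if any of its suffixes is. So we can take for $\Acc$ the set of sequences that have an accepting path as a suffix, which is prefix-independent and $\omega$-regular. In the parity reduction of Theorem~\ref{thm:regular}, a state and a letter determine an edge of $\TS$. This reduction is therefore a good-for-games automaton for $L$, with $\sum_v|\Leaves(T_v)|$ states.

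Let $\A$ be a competitor. Distinct $\omega$-regular languages differ on an ultimately periodic word, so we can fix a finite set $Y$ of such words that separates all the residuals. Let $Q_v$ be the set of states $q$ of $\A$ such that, in the game played in the gadgets of $\A$ from $q$ along a word $y\in Y$, Eve wins when $y\in v$ and Adam wins when $y\notin v$. These sets are pairwise disjoint. It suffices to show that $|Q_v|\ge|\Leaves(T_v)|$.

Suppose that $T_v$ has at least two nodes. Take the test games for $T_v$ with $m=m'=1$, and replace each edge of $\TS$ by its letter. From every leaf of $\HE$, add an $\ee$-edge to a lasso spelling $y$, for each $y\in Y\cap v$. Do the same in $\HA$ for each $y\in Y\setminus v$. The winners do not change. Take positional winning strategies $\sigma$ and $\tau$ in the compositions with $\A$, and define $C_q$ for all states $q$ of $\A$ as in the proof of Proposition~\ref{prop:sync}. Each $C_q$ has at most one element. That proof shows that, for each leaf $\ell$, the synchronised plays reach a position $(\ell,q)$ with $\ell\in C_q$. From there the opponents may enter any of the lassos, and $\sigma$ and $\tau$ still win. As the condition of $\A$ is prefix-independent, $q\in Q_v$. This gives the required bound.

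If $T_v$ has one node, we only need $Q_v\ne\emptyset$. We use the games that consist of the initial run followed by the opponent's choice of a lasso. Synchronising along the initial run leads to a state of $Q_v$, as above. If one of these games has no lasso, we omit it and make the choices of the corresponding player arbitrarily.
\end{proof}

Finally, bounds on the memory of the two players bound the size of a parity automaton.

\begin{corollary}
Let $L$ be a prefix-independent $\omega$-regular language. Suppose that memory $m<\infty$ suffices for Eve, and memory $m'<\infty$ for Adam, in all games over $L$. Then $L$ has an alternating good-for-games parity automaton with at most $mm'$ states.
\end{corollary}
\begin{proof}
The reduction with one state, one exit per letter and objective $L$ is an $(m,m')$-reduction. By the second item of Theorem~\ref{thm:regular}, the tree $T$ of $L$ satisfies $\chi_{m,m'}(T)=1$. By Lemma~\ref{lem:diagram} it has at most $mm'$ leaves, and the first item gives the automaton.
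\end{proof}

By~\cite{DJW} and Corollary~\ref{cor:acd}, Example~\ref{ex:grid} shows that this bound is attained for all $m,m'\ge2$.

\section{Conclusion}

\subparagraph{The cost of removing memory.}
The sizes of the two ACD-transforms are forced by positionality alone. For Muller transition systems, they are two values of the function $\chi_{m,m'}$, which gives the exact number of states needed to bring the memory of the players down to any prescribed pair of values. Neither quantitative objectives nor chance can lower it.

\subparagraph{Limits of the results.}
For general $\omega$-regular acceptance, we have determined the optimum only when both players are positional, and Remark~\ref{rem:nottight} shows that other values require more than the shape of the trees. We have also assumed that strategies are pure. Randomised strategies can need less memory in Muller games~\cite{Horn}, and we do not know the corresponding trade-off.

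\end{document}
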